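# The Cofibration Axiom and the characterization of the Lefschetz number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkowitz and Brown characterized the reduced Lefschetz number by four axioms: Homotopy, Cofibration, Commutativity and Wedge of Circles. We prove that, for selfmaps of compact connected polyhedra, the Homotopy and Commutativity Axioms can both be omitted. More generally, every topologically invariant function on selfmaps that satisfies inclusion-exclusion for invariant subpolyhedra is homotopy invariant, and we list all such functions. Among them, the Lefschetz number is the only one that equals 1 on a point and vanishes on fixed point free maps. We also determine the functions that satisfy the Cofibration Axiom when only homeomorphisms are admitted.

## 1. Introduction.

By a *polyhedron* we mean a nonempty connected space homeomorphic to a finite simplicial complex. A *subpolyhedron* is a nonempty connected subcomplex of some triangulation. A selfmap $f$ of a polyhedron $X$ induces endomorphisms $f_j$ of $H_j(X;\mathbb Q)$, and its *Lefschetz number* and *reduced Lefschetz number* are
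$$L(f)=\sum_{j\ge0}(-1)^j\operatorname{Tr}f_j,\qquad \widetilde L(f)=L(f)-1.$$

Watts [17] showed that the reduced Euler characteristic is determined by its additivity on cofiber sequences and its value on a single sphere. Arkowitz and Brown [3, Theorem 1.1] obtained a corresponding theorem for $\widetilde L$, with two hypotheses that have no counterpart in Watts's theorem. These are the Homotopy Axiom, that $\lambda(f)=\lambda(g)$ when $f\simeq g$, and the Commutativity Axiom, that $\lambda(fg)=\lambda(gf)$. We show that neither is needed.

**Theorem 1.1.** *Exactly one integer-valued function $\lambda$ on selfmaps of polyhedra has the following two properties, namely $\widetilde L$.*

1. *(Cofibration Axiom) If $f\colon X\to X$ maps a subpolyhedron $A$ into itself and induces $\bar f$ on $X/A$, then $\lambda(f)=\lambda(f|A)+\lambda(\bar f)$.*
2. *(Wedge of Circles Axiom) If $f$ is a selfmap of a wedge of $k\ge1$ circles, with inclusions $e_i$ and projections $p_i$, then $\lambda(f)=-\sum_i\deg(p_ife_i)$.*

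The quotient $X/A$ is a polyhedron, since it is obtained by replacing a regular neighborhood of $A$ by the cone on its frontier. As in [3], it is understood up to homeomorphism: any homeomorphic copy, with the corresponding map, may be used in the axiom.

Theorem 1.1 follows from a classification under a weaker hypothesis. Let $G$ be an abelian group. We call a $G$-valued function $\lambda$ on selfmaps of polyhedra a *valuation* if it satisfies these conditions:

- (Conjugacy Axiom) $\lambda(hfh^{-1})=\lambda(f)$ for every homeomorphism $h\colon X\to Y$.
- (Union Axiom) If $X=P\cup Q$, where $P$, $Q$ and $P\cap Q$ are subpolyhedra in one triangulation and $f$ maps each into itself, then
$$\lambda(f)=\lambda(f|P)+\lambda(f|Q)-\lambda(f|P\cap Q).$$

We write $\lambda(*)$ for the value on the selfmap of a point.

Let $\mathcal P$ be the set of monic irreducible polynomials of positive degree in $\mathbb Z[t]$. For $p\in\mathcal P$, let $\operatorname{ord}_p q$ be the multiplicity of $p$ as a factor of $q$, and put
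$$m_p(f)=\sum_{j\ge1}(-1)^j\operatorname{ord}_p\det(t-f_j).$$
For a given $f$, almost all of these integers are zero. Choose a selfmap $c_p$ of a wedge of $\deg p$ circles that induces the companion matrix of $p$ on the first integral cohomology group.

**Theorem 1.2.** *The valuations with values in $G$ are precisely the functions*
$$\lambda(f)=a_0+\sum_{p\in\mathcal P}m_p(f)\,a_p,\tag{1.1}$$
*where $a_0,a_p\in G$ are arbitrary. The coefficients are $a_0=\lambda(*)$ and $a_p=\lambda(*)-\lambda(c_p)$. The functions that satisfy the Cofibration Axiom are precisely those of the form (1.1) with $a_0=0$.*

Thus the Wedge of Circles Axiom need only be imposed on the maps $c_p$, and no $c_p$ can be left out of that list.

The axioms of [3] were extended to equivariant maps by Gonçalves and Weber [6] and by Wruck [18]. In a different system of axioms, Staecker [16] weakened homotopy invariance to continuity, and he remarked that this might be harder to do in the system of [3]. Majadas-Moure and Mosquera-Lois [11] gave a characterization by a cofibration axiom and a wedge of spheres axiom for cellular homeomorphisms, where the skeleta are invariant from the start. For homeomorphisms, Álvarez López and Majadas-Moure [2] replace the Cofibration and Wedge of Circles Axioms by an invariance property of a combinatorial Lefschetz number.

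The algebraic counterpart of (1.1) is classical; see Kelley and Spanier [7] and Almkvist [1]. In topology it appears through Lück's universal functorial Lefschetz invariant [10], whose value group for simply connected spaces is free abelian on $\mathcal P$ (see Küçük [9]). That theory includes homotopy invariance conditions among its axioms. What is new in Theorem 1.2 is that nothing is assumed about homotopies, homotopy equivalences or continuity.

The classification allows us to remove the degree from the axioms as well. The *Dold coefficients* $D_k(f)$ are the integers determined by $L(f^n)=\sum_{k\mid n}kD_k(f)$; see [5]. In particular, $D_1=L$.

**Theorem 1.3.** *The Lefschetz number is the only integer-valued valuation that has $\lambda(*)=1$ and vanishes on all fixed point free maps.*

*More generally, let $S$ be a finite nonempty set of positive integers that contains the divisors of its members. A valuation $\lambda$ vanishes on every $f$ such that $\operatorname{Fix}(f^k)=\emptyset$ for all $k\in S$ if and only if $\lambda=\sum_{k\in S}D_k(\cdot)\,b_k$ for some $b_k\in G$.*

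Finally, we consider functions that are defined only on homeomorphisms. Theorem 1.2 does not apply to them, since its proof passes through noninvertible maps. Let $\mathcal P^\times=\{p\in\mathcal P: p(0)=\pm1\}$.

**Theorem 1.4.** *A $G$-valued function $\lambda$ on self-homeomorphisms of polyhedra satisfies the Cofibration Axiom, for subpolyhedra with $f(A)=A$, if and only if*
$$\lambda(f)=\sum_{p\in\mathcal P^\times}m_p(f)\,a_p$$
*for some $a_p\in G$. The coefficients are unique.*

## 2. Characteristic polynomials and exact sequences.

**Lemma 2.1.** *Each $m_p$ is a valuation and satisfies the Cofibration Axiom.*

*Proof.* The characteristic polynomial is multiplicative on short exact sequences of finite-dimensional vector spaces with endomorphisms. If we break a finite exact sequence into short ones, we find that the multiplicities of $p$ in its terms have alternating sum zero. Apply this to the reduced Mayer–Vietoris sequence and to the reduced homology sequence of $A\to X\to X/A$. The Conjugacy Axiom is clear. ∎

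Let $R=\mathbb Z[t]$. By a *module* we mean an $R$-module that is finitely generated as an abelian group.

**Lemma 2.2.** *Let $\mathfrak p$ be a prime ideal such that $R/\mathfrak p$ is a module. There is $p\in\mathcal P\cap\mathfrak p$ such that $\mathfrak p=(p)$ if $R/\mathfrak p$ is infinite, and $\mathfrak p/(p)\cong R/(p)$ if $R/\mathfrak p$ is finite. If $t$ is a unit of $R/\mathfrak p$, we can take $p\in\mathcal P^\times$.*

*Proof.* The ideal $\mathfrak p$ contains a monic polynomial. By the description of the prime ideals of $\mathbb Z[t]$, either $\mathfrak p=(p)$ with $p\in\mathcal P$, or $\mathfrak p=(\ell,q)$ with $\ell$ a prime number and $q$ monic and irreducible modulo $\ell$. In the first case $R/\mathfrak p$ is infinite, and $t$ is a unit only if $R/(p,t)=\mathbb Z/p(0)$ is zero.

In the second case $R/\mathfrak p$ is finite, and $\mathfrak p=(u,v)$ for the monic polynomials $u=q$ and $v=tq+\ell$. If $t$ is a unit, then $u(0)$ and $v(0)$ are relatively prime. For $r\in\mathbb Z$ and $K>\deg u$, replacing $u$ by $u+(t^K+r)v$ preserves the ideal, keeps $u$ monic and adds $rv(0)$ to $u(0)$. We may also interchange $u$ and $v$. So when $t$ is a unit, the Euclidean algorithm lets us arrange that $u(0)=\pm1$.

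Whether or not $t$ is a unit, some monic irreducible factor $p$ of $u$ lies in $\mathfrak p$, and then $\mathfrak p=(p,v)$. Hence $\mathfrak p/(p)$ is a principal ideal of the domain $R/(p)$. It is nonzero because $R/(p)$ is infinite, so it is isomorphic to $R/(p)$. Finally, $p(0)$ divides $u(0)$. ∎

Every module $M$ has a finite filtration whose quotients have the form $R/\mathfrak p$ with $\mathfrak p$ prime [12, Theorem 6.4]. Count each infinite quotient once and each finite quotient twice, and let the *weight* $w(M)$ be the least count over all such filtrations. Then $w(M)=0$ only for $M=0$, and $w(M)\le w(M')+w(M/M')$ for every submodule $M'$.

**Corollary 2.3.** *If $M\ne0$, there are $p\in\mathcal P$ and an $R$-linear map $\alpha\colon R/(p)\to M$ such that*
$$w(\ker\alpha)+w(\operatorname{coker}\alpha)<w(M).$$
*If $t$ acts invertibly on $M$, we can take $p\in\mathcal P^\times$.*

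*Proof.* Let $M_1\cong R/\mathfrak p$ be the first step of a filtration that attains $w(M)$. Take $p$ from Lemma 2.2 and let $\alpha$ be the projection onto $M_1$. If $M_1$ is infinite, then $\ker\alpha=0$ and $w(M/M_1)\le w(M)-1$. If it is finite, then $w(\ker\alpha)=1$ and $w(M/M_1)\le w(M)-2$.

If $t$ is invertible on $M$, its inverse satisfies a monic integral equation and is therefore a polynomial in $t$. So $t$ is invertible on $M_1$, and the last part of Lemma 2.2 applies. ∎

## 3. The Homotopy Axiom.

We write $I=[0,1]$, and use $C$ and $\Sigma$ for the unreduced cone and suspension.

**Lemma 3.1.** *A function that satisfies the Cofibration Axiom is a valuation with $\lambda(*)=0$.*

*Proof.* Taking $A=X$ to be a point gives $\lambda(*)=0$. If $f$ fixes a point $x$, the axiom for $A=\{x\}$ gives $\lambda(f)=\lambda(hfh^{-1})$ for every homeomorphism $h$. For an arbitrary $f$ we have $\lambda(f)=\lambda(Cf)-\lambda(\Sigma f)$, and both $Cf$ and $\Sigma f$ have fixed points. This proves the Conjugacy Axiom. The homeomorphism $X/P\cong Q/(P\cap Q)$ now gives $\lambda(f)-\lambda(f|P)=\lambda(f|Q)-\lambda(f|P\cap Q)$. ∎

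The next lemma is an Eilenberg–Mazur swindle. Swindles are a familiar means of proving homotopy invariance in controlled algebra; see, for instance, [4].

**Lemma 3.2.** *Let $\lambda$ be a valuation and $Y$ a polyhedron. If $F\colon Y\times I\to Y\times I$ has the form $F(y,s)=(F_s(y),s)$ with $F_0=F_1$, then $\lambda(F)=\lambda(F_0)$. In particular, $\lambda(f\times \mathrm{id}_I)=\lambda(f)$ for every $f$.*

*Proof.* The one-point compactification of $Y\times[0,\infty)$ is a polyhedron, the union of the prism $P=Y\times[0,1]$ and the cone $Q=(Y\times[1,\infty))\cup\{\infty\}$. Define a selfmap of it by
$$\Phi(y,s)=(F_{s-\lfloor s\rfloor}(y),s),\qquad \Phi(\infty)=\infty.$$
It is continuous at integer values of $s$ because $F_0=F_1$, and at $\infty$ because it preserves $s$. We have $\Phi|P=F$, and translation by 1 conjugates $\Phi$ to $\Phi|Q$. The Union Axiom therefore reads
$$\lambda(\Phi)=\lambda(F)+\lambda(\Phi)-\lambda(F_0).\qquad∎$$

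To pass from loops of maps to paths, we give a square two different product structures.

**Theorem 3.3.** *Every valuation satisfies the Homotopy Axiom.*

*Proof.* Let $g_s\colon X\to X$, $s\in I$, be a homotopy. Define a selfmap $H$ of $X\times I^2$ by
$$H(x,s,u)=(g_s(x),s,u).$$
Fix $i\in\{0,1\}$. There is a homeomorphism $\theta\colon I^2\to I^2$ that carries both $I\times\{0\}$ and $I\times\{1\}$ into the side $\{i\}\times I$. To obtain it, take a homeomorphism of the boundary circle that carries three consecutive sides onto that side, and extend radially.

Let $\sigma$ be the first coordinate of $\theta$. Conjugation by $\mathrm{id}_X\times\theta$ turns $H$ into
$$(x,v,w)\longmapsto(g_{\sigma(v,w)}(x),v,w).$$
This selfmap of $(X\times I)\times I$ preserves $w$, and it equals $g_i\times \mathrm{id}_I$ at both $w=0$ and $w=1$. Two applications of Lemma 3.2 give
$$\lambda(H)=\lambda(g_i\times \mathrm{id}_I)=\lambda(g_i).$$
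Since $H$ does not depend on $i$, we conclude that $\lambda(g_0)=\lambda(g_1)$. ∎

No proof of Theorem 3.3 can stay within the piecewise linear (PL) category. There, $\chi(\operatorname{Fix}f)$ satisfies the Conjugacy and Union Axioms, and it is not homotopy invariant even on an interval.

## 4. Characterization of the Lefschetz number.

In the next three lemmas, $\lambda$ is a valuation with $\lambda(*)=0$. Cohomology has integer coefficients. A selfmap $f$ of $X$ makes each $\widetilde H^j(X)$ a module, with $t$ acting as $f^*$.

**Lemma 4.1.** *The function $\lambda$ vanishes on selfmaps of contractible polyhedra, and $\lambda(\Sigma f)=-\lambda(f)$ for every $f$.*

*Proof.* Put $\epsilon(X)=\lambda(\mathrm{id}_X)+(\chi(X)-1)\lambda(\mathrm{id}_{S^1})$. This function satisfies inclusion-exclusion and vanishes on $S^1$. It vanishes on cubes by Lemma 3.2, and hence on every $S^n$, $n\ge1$, by decomposition into hemispheres.

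We show that $\epsilon(X)=0$ by induction on the number of simplices. If $X$ is not a point, write $X=P\cup Q$ as follows.

- If $\dim X\ge2$, let $Q$ be a top-dimensional simplex and $P$ the complement of its interior.
- If $X$ is a graph that contains a circle, let $Q$ be that circle and $P$ the complement in $X$ of one of its open edges.
- If $X$ is a tree, let $Q$ be a terminal edge and $P$ the remaining tree.

In each case $P$ is connected and has fewer simplices, while $Q$ and $P\cap Q$ are cells or connected spheres. So $\epsilon(X)=0$.

If $X$ is contractible, it follows that $\lambda(\mathrm{id}_X)=0$, and Theorem 3.3 gives the first assertion. For the second, write $\Sigma X$ as the union of two cones. ∎

**Lemma 4.2.** *Let $f\colon X\to X$, $g\colon Y\to Y$ and $h\colon X\to Y$ satisfy $gh\simeq hf$, with $Y$ simply connected. There is a selfmap $k$ of a simply connected polyhedron $Z$ such that $\lambda(k)=\lambda(g)-\lambda(f)$, together with an exact sequence of modules*
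$$\cdots\to\widetilde H^j(Z)\to\widetilde H^j(Y)\xrightarrow{h^*}\widetilde H^j(X)\to\widetilde H^{j+1}(Z)\to\cdots.$$

*Proof.* We may assume that $h$ is PL. Choose a PL embedding $\iota\colon X\to I^N$. Then $e=(h,\iota)$ embeds $X$ as a subpolyhedron of $Y'=Y\times I^N$, and $(g\times \mathrm{id})e\simeq ef$. By the Homotopy Extension Theorem, $g\times \mathrm{id}$ is homotopic to a map $g'$ with $g'e=ef$. Lemma 3.2 and Theorem 3.3 give $\lambda(g')=\lambda(g)$.

Let $Z=Y'\cup_e CX$ and $k=g'\cup Cf$. Since $\lambda(Cf)=0$, the Union Axiom gives the value of $\lambda(k)$. The space $Z$ is simply connected by van Kampen's theorem, and the exact sequence is that of the pair $(Y',e(X))$. ∎

We will use the following form of the Hopf classification theorem.

**(H)** *Let $n\ge2$, let $X$ be a polyhedron with $H^j(X)=0$ for $j>n$, and let $Y$ be homotopy equivalent to a finite wedge of $n$-spheres. Then $h\mapsto h^*$ is a bijection $[X,Y]\to\operatorname{Hom}_{\mathbb Z}(H^n(Y),H^n(X))$.*

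Indeed, by universal coefficients, the cohomology of $X$ with any coefficient group vanishes above degree $n$. Obstruction theory [15, Chapter 8] then identifies $[X,Y]$ with $H^n(X;\pi_nY)$, which is the stated group of homomorphisms.

A *$(p,n)$-model* is a selfmap of a polyhedron $Y$, homotopy equivalent to a wedge of $n$-spheres, for which $H^n(Y)\cong R/(p)$.

**Lemma 4.3.** *If for each $p\in\mathcal P$ and $n\ge2$ the function $\lambda$ vanishes on some $(p,n)$-model, then $\lambda=0$.*

*Proof.* Since $\lambda(\Sigma f)=-\lambda(f)$, it suffices to consider $f\colon X\to X$ with $X$ simply connected. We use induction on $w(f)=\sum_jw(\widetilde H^j(X))$. If $w(f)=0$, then $X$ is contractible and Lemma 4.1 applies.

Otherwise, let $n$ be the largest degree with $\widetilde H^n(X)\ne0$, so that $n\ge2$. Take $\alpha\colon R/(p)\to H^n(X)$ from Corollary 2.3, and a $(p,n)$-model $g\colon Y\to Y$ with $\lambda(g)=0$. By (H), $\alpha=h^*$ for some $h\colon X\to Y$. Since $\alpha$ is $R$-linear, $(gh)^*=(hf)^*$, so (H) also gives $gh\simeq hf$.

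Lemma 4.2 now provides $k\colon Z\to Z$ with $\lambda(k)=-\lambda(f)$. Its exact sequence yields
$$H^{n+1}(Z)\cong\operatorname{coker}\alpha,\qquad 0\to H^{n-1}(X)\to H^n(Z)\to\ker\alpha\to0,$$
and $\widetilde H^{j+1}(Z)\cong\widetilde H^j(X)$ for $j\ne n-1,n$. Hence $w(k)<w(f)$, and $\lambda(k)=0$ by induction. ∎

**Proof of Theorem 1.2.** By Lemma 2.1, each function (1.1) is a valuation, and it satisfies the Cofibration Axiom if $a_0=0$. Since $m_p(c_p)=-1$ and $m_q(c_p)=0$ for $q\ne p$, its coefficients are as stated.

Conversely, let $\lambda$ be a valuation and define $a_0$ and $a_p$ by the stated formulas. The difference $\mu$ of the two sides of (1.1) is a valuation that vanishes on $*$ and on each $c_p$. By Lemma 4.1 it vanishes on $\Sigma^{n-1}c_p$, which is a $(p,n)$-model. So $\mu=0$ by Lemma 4.3. The remaining assertion follows from Lemma 3.1. ∎

**Proof of Theorem 1.1.** Let $\tau(p)$ be the sum of the roots of $p$. Then $\widetilde L=\sum_p\tau(p)m_p$, so $\widetilde L$ satisfies the Cofibration Axiom. It satisfies the Wedge of Circles Axiom because the degrees there are the diagonal entries of the matrix of $f_1$. If $\lambda$ satisfies both axioms, then Theorem 1.2 applies with $a_0=0$ and $a_p=-\lambda(c_p)=\tau(p)$. ∎

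For any $p$, the function $\widetilde L+m_p$ satisfies the Cofibration Axiom and agrees with $\widetilde L$ on wedges of fewer than $\deg p$ circles. So Theorem 1.1 becomes false if the number of circles is bounded.

**Corollary 4.4.** *The valuation (1.1) satisfies the Commutativity Axiom if and only if the coefficient $a_t$ of the polynomial $p=t$ is zero.*

*Proof.* The characteristic polynomials of $(fg)_j$ and $(gf)_j$ agree up to a power of $t$, so the condition is sufficient. A constant selfmap of $S^1$ factors through a point and has the value $a_0-a_t$, so it is necessary. ∎

The theorem of [3] is stated for the class $\mathcal C$ of all spaces homotopy equivalent to polyhedra. Our result extends to that class if the Cofibration Axiom is stated for its members.

**Corollary 4.5.** *Let $\lambda$ be defined on selfmaps of spaces in $\mathcal C$ and satisfy the Cofibration Axiom for all closed cofibrations $A\subset X$ with $A,X\in\mathcal C$. Then (1.1) holds throughout $\mathcal C$, with $a_0=0$. If $\lambda$ is integer-valued and also satisfies the Wedge of Circles Axiom, then $\lambda=\widetilde L$.*

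*Proof.* Let $k$ be a based selfmap of a contractible space $Z$ whose base point is a closed cofibration. The wedge $W$ of countably many copies of $Z$, with the weak topology, is contractible and so belongs to $\mathcal C$. Let $k$ act on each copy. Collapsing the first copy reproduces $W$ and its selfmap, so $\lambda(k)=0$.

Given $f\colon X\to X$, choose a homotopy equivalence $v\colon K\to X$ from a polyhedron, and $g\colon K\to K$ with $vg\simeq fv$. By homotopy extension, the mapping cylinder $M$ of $v$ has a selfmap $F$ that restricts to $g$ on $K$ and to $f$ on $X$. The preceding paragraph applies to both $M/K$ and $M/X$. Hence $\lambda(f)=\lambda(F)=\lambda(g)$. Since $m_p(f)=m_p(g)$, Theorems 1.2 and 1.1 complete the proof. ∎

## 5. Maps without fixed points.

**Lemma 5.1.** *Let $q=t^d+\beta_1t^{d-1}+\dots+\beta_d\in\mathbb Z[t]$, with $d\ge0$. There is a selfmap $f$ of a wedge of $d+1$ circles such that $\det(t-f_1)=(t-1)q$, and such that $f^k$, for $k\ge1$, has no fixed point unless $k$ is a sum of indices $r$ with $\beta_r\ne0$, repetitions allowed.*

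*Proof.* Call the circles $S_0,\dots,S_d$, and let $x_i$ be the loop that goes once around $S_i$. Let $f$ be an irrational rotation on $S_0$, and let $\gamma$ be a path in $S_0$ from the image of the wedge point to the wedge point. Map $S_i$ along $\gamma x_{i+1}\gamma^{-1}$ for $1\le i<d$. If $d\geq1$, map $S_d$ along
$$\gamma\,x_d^{-\beta_1}x_{d-1}^{-\beta_2}\cdots x_1^{-\beta_d}\,\gamma^{-1},$$
omitting factors with exponent zero. Then $f_1$ is the direct sum of the matrix $(1)$ and the companion matrix of $q$.

A periodic orbit avoids $S_0$. Along such an orbit, the index of the circle increases by one until it reaches $d$. It then becomes $d+1-r$ for some $r$ with $\beta_r\ne0$, so the next visit to $S_d$ comes $r$ steps after the previous one. Every period is therefore a sum of such indices. ∎

**Proof of Theorem 1.3.** The first assertion is the case $S=\{1\}$ of the second. Call $f$ *$S$-free* if $\operatorname{Fix}(f^k)=\emptyset$ for all $k\in S$. For such a map, the Lefschetz Fixed Point Theorem gives $L(f^k)=0$ for $k\in S$, and hence $D_k(f)=0$ for $k\in S$.

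Conversely, let $\lambda$ vanish on $S$-free maps. After subtracting $D_1(\cdot)\lambda(*)$, we may assume that $a_0=0$ in (1.1). For monic $q\in\mathbb Z[t]$, put $\varphi(q)=\sum_p(\operatorname{ord}_pq)\,a_p$. Then $\varphi$ takes products to sums, and
$$\lambda(f)=\sum_{j\ge1}(-1)^j\varphi(q_j),\qquad q_j=\det(t-f_j).\tag{5.1}$$

Let $N=\max S$ and $q^*(z)=z^{\deg q}q(1/z)$. Lemma 5.1 with $d=0$ shows that $\varphi(t-1)=0$. The same lemma then gives
$$\varphi(q)=0\ \text{ if } q^*\equiv1 \pmod{z^{N+1}},\qquad \varphi(t^k-1)=0\ \text{ if } k\notin S.\tag{5.2}$$
The second equation uses the fact that no multiple of such a $k$ lies in $S$.

For any monic $q$ there is a unique formal expansion $q^*=\prod_{k\ge1}(1-z^k)^{e_k(q)}$ with integer exponents. Write
$$\prod_{k\le N}(t^k-1)^{e_k(q)}=q_+/q_-$$
by separating the positive and negative exponents. Choose a monic $r\in\mathbb Z[t]$ of degree $N$ with $r^*q_+^*\equiv1\pmod{z^{N+1}}$. The first part of (5.2) applies to both $rq_+$ and $rqq_-$. Therefore
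$$\varphi(q)=\varphi(q_+)-\varphi(q_-)=\sum_{k\in S,\ k>1}e_k(q)\,\varphi(t^k-1).\tag{5.3}$$

Taking logarithms in $q_j^*=\det(1-zf_j)$ gives $\operatorname{Tr}f_j^n=\sum_{k\mid n}ke_k(q_j)$. Since $q_0^*=1-z$, it follows that $D_k(f)=\sum_{j\ge1}(-1)^je_k(q_j)$ for $k>1$. Substituting (5.3) in (5.1), we obtain
$$\lambda(f)=\sum_{k\in S,\ k>1}D_k(f)\,\varphi(t^k-1).\qquad∎$$

It is proved in [3, Section 4] that the total fixed point index, minus one, satisfies the Cofibration Axiom. The index vanishes on fixed point free maps. So Theorem 1.3 recovers the Normalization Property, that the total index equals $L(f)$, without any calculation of indices on wedges of circles.

## 6. Homeomorphisms.

In this section, $\lambda$ is defined on self-homeomorphisms of polyhedra and satisfies the Cofibration Axiom. The constructions of Section 3, applied to homeomorphisms and isotopies, produce only homeomorphisms. Thus $\lambda$ satisfies the Conjugacy and Union Axioms, with the subpolyhedra mapped onto themselves. It is also invariant under isotopy and under products with $\mathrm{id}_I$.

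Collapsing the half of $CX$ that contains the vertex gives $\lambda(Cf)=2\lambda(Cf)$. Consequently
$$\lambda(Cf)=0,\qquad\lambda(\Sigma f)=-\lambda(f).\tag{6.1}$$

We need substitutes for Lemmas 4.1 and 4.2 and for the models. We use the following facts of PL topology [14].

- If $V$ is a regular neighborhood of a polyhedron $X$ in the interior of a PL manifold, then $V-X\cong\partial V\times[0,1)$. If $X$ has codimension at least 3, then $\partial V$ is connected and $\pi_1(\partial V)\cong\pi_1(V)$, by general position.
- A compact simply connected PL $h$-cobordism of dimension at least 6 is a product. In particular, a compact contractible PL manifold of dimension at least 6 with simply connected boundary is a ball.

A *region* is a compact connected $m$-dimensional PL submanifold of some $\mathbb R^m$.

**Lemma 6.1.** *Let $Y$ be a region, $\iota\colon X\to B$ a topological embedding of polyhedra, and $u_0,u_1\colon X\to\operatorname{int}Y$ maps that are homotopic in $Y$. There is a homeomorphism $\Phi$ of $Y\times B$, isotopic to the identity, with $\Phi\circ(u_0,\iota)=(u_1,\iota)$.*

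*Proof.* Using a collar, choose the homotopy in $\operatorname{int}Y$. Choose $\delta>0$ so that the closed $2\delta$-neighborhood of its image lies in $Y$. By subdividing the homotopy, we may assume that $|u_1-u_0|\le\delta/2$.

The Tietze theorem gives maps $a,v\colon B\to\mathbb R^m$ with $a\iota=u_0$, $v\iota=u_1-u_0$ and $|v|\le\delta/2$. After multiplying $v$ by a Urysohn function, we may assume that $v(b)=0$ whenever $a(b)$ has distance at least $\delta$ from $u_0(X)$. For $s\in I$, set
$$\Phi_s(y,b)=\Bigl(y+s\max\{0,\,1-|y-a(b)|/\delta\}\,v(b),\ b\Bigr).$$
For fixed $s$ and $b$, the first coordinate is the identity plus a map with Lipschitz constant at most $1/2$. It is therefore a homeomorphism of $\mathbb R^m$. It is either the identity or supported in a ball contained in $Y$, so it preserves $Y$. Take $\Phi=\Phi_1$. ∎

The next proof is a version of Klee's trick [8].

**Lemma 6.2.** *Let $f$ be a homeomorphism of a polyhedron $X$ and $g$ a homeomorphism of a region $Y$, and let $h\colon X\to Y$ satisfy $gh\simeq hf$. For all large $N$ there are a PL embedding $e\colon X\to\operatorname{int}(Y\times I^{2N})$, with first coordinate homotopic to $h$, and a homeomorphism $g'$ isotopic to $g\times\mathrm{id}$, such that $g'e=ef$. If $Y$ is simply connected, the conclusion of Lemma 4.2 holds with $k$ a homeomorphism.*

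*Proof.* We may assume that $h$ is PL with image in $\operatorname{int}Y$. Choose a PL embedding $\iota\colon X\to\operatorname{int}I^N$ and a constant map $o\colon X\to\operatorname{int}I^N$, and put $e=(h,\iota,o)$. Consider the five embeddings
$$(g\times\mathrm{id})e=(gh,\iota,o),\quad(hf,\iota,o),\quad(hf,\iota,\iota),\quad(hf,\iota f,\iota),\quad(hf,\iota f,o)=ef.$$
From each to the next, one coordinate changes by a homotopy while the other two together form an embedding. Four applications of Lemma 6.1 give a homeomorphism $\Phi$, isotopic to the identity, with $\Phi(g\times\mathrm{id})e=ef$. Let $g'=\Phi(g\times\mathrm{id})$. The last paragraph of the proof of Lemma 4.2 now applies, by (6.1). ∎

**Lemma 6.3.** *If $f$ is a homeomorphism of a contractible polyhedron $X$, then $\lambda(f)=0$.*

*Proof.* By the Alexander trick, a homeomorphism of a ball of dimension at least 2 is isotopic to the cone on its restriction to the boundary. So (6.1) proves the lemma for such balls.

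In general, apply Lemma 6.2 with $Y=I$. We may then regard $X$ as a subpolyhedron of the interior of a cube $D$, with $\dim D\ge\max(6,\dim X+3)$, and $f$ as the restriction of a homeomorphism $g'$ of $D$. A regular neighborhood $V$ of $X$ is contractible with simply connected boundary, so it is a ball. The space $V/X$ is the one-point compactification of $\partial V\times[0,1)$, so it is homeomorphic to $V$ relative to $\partial V$. Hence $D/X$ is a ball, and $\lambda(f)=\lambda(g')-\lambda(\bar g')=0$. ∎

The construction of models follows the idea of Mazur's stable equivalence theorem [13].

**Lemma 6.4.** *For $p\in\mathcal P^\times$ and $n\ge2$, some $(p,n)$-model is a homeomorphism of a region.*

*Proof.* Let $J=[-1,1]^m$ with $m$ large, and let $M\subset\operatorname{int}J$ be a regular neighborhood of a wedge of $\deg p$ spheres of dimension $n$. Choose a PL map $u\colon M\to\operatorname{int}M$ that induces the companion matrix of $p$ on $H^n(M)$. Since $p(0)=\pm1$, it is a homotopy equivalence.

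The region $Y=M\times J$ is again a regular neighborhood of the wedge, and its boundary is simply connected. For small $\delta>0$, the formula
$$E(x,y)=(u(x)+\delta y,\ x)$$
defines a PL embedding $Y\to\operatorname{int}Y$ homotopic to $u\times\mathrm{id}$. The manifold $V=Y-\operatorname{int}E(Y)$ is simply connected by van Kampen's theorem, and $H_*(V,\partial E(Y))=0$ by excision. Both boundary components are simply connected, so by duality $V$ is an $h$-cobordism, and hence a product.

Absorbing this collar gives a homeomorphism $E(Y)\to Y$ homotopic to the inclusion. Its composite with $E$ is the required model. ∎

**Proof of Theorem 1.4.** The stated functions satisfy the axiom by Lemma 2.1. Choose models $g_{p,n}$ as in Lemma 6.4. Since $m_p(g_{p,2})=1$ and $m_q(g_{p,2})=0$ for $q\ne p$, the coefficients must be $a_p=\lambda(g_{p,2})$. After subtracting $\sum_p m_p(\cdot)a_p$, we may assume that $\lambda(g_{p,2})=0$ for all $p\in\mathcal P^\times$, and we must show that $\lambda=0$.

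By (6.1), $\lambda$ vanishes on the $(p,n)$-model $f=\Sigma^{n-2}g_{p,2}$. By (H), there is a map $h$ that induces an isomorphism in cohomology and satisfies $g_{p,n}h\simeq hf$. The polyhedron $Z$ provided by Lemma 6.2 is simply connected and acyclic, so Lemma 6.3 gives $\lambda(g_{p,n})=\lambda(f)=0$.

We now repeat the induction of Lemma 4.3. The reduction to simply connected spaces follows from (6.1), and the case of weight zero is Lemma 6.3. In the inductive step, $t$ acts invertibly on $H^n(X)$, so Corollary 2.3 supplies $p\in\mathcal P^\times$. Using the model $g_{p,n}$ and Lemma 6.2, we obtain a homeomorphism $k$ of a simply connected polyhedron with $\lambda(k)=-\lambda(f)$ and $w(k)<w(f)$. Hence $\lambda=0$. ∎

**Corollary 6.5.** *Among integer-valued functions on self-homeomorphisms of polyhedra, $\widetilde L$ is the only one that satisfies the Cofibration Axiom and equals $-\operatorname{Tr}f_1$ on orientable 3-dimensional handlebodies. Wedges of circles cannot replace the handlebodies in this statement.*

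*Proof.* Permuting, reversing and sliding handles realizes every matrix in $GL_d(\mathbb Z)$ on the first homology of the handlebody of genus $d$. Realizing the companion matrix of $p\in\mathcal P^\times$ shows that $a_p=\tau(p)$ in Theorem 1.4. Since $m_p$ vanishes on homeomorphisms for $p\notin\mathcal P^\times$, the function is $\widetilde L$.

A homeomorphism of a wedge of circles acts on homology by a signed permutation matrix, whose eigenvalues are roots of unity. So for $p=t^2-t-1$, the function $\widetilde L+m_p$ agrees with $\widetilde L$ on all such homeomorphisms, although it differs from $\widetilde L$ on $g_{p,2}$. ∎
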